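\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\underline X}
\newcommand{\ua}{\underline A}
\newcommand{\ub}{\underline B}
\newcommand{\pp}{\underline P}
\newcommand{\fr}[1]{\kk\langle #1\rangle}
\newcommand{\ff}[1]{\kk(\!\langle #1\rangle\!)}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\hR}{\widehat R}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Nullstellensatz for rationally resolvable ideals]{An elementary proof of the Nullstellensatz\\ for rationally resolvable ideals}
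\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal of the free algebra is rationally resolvable if its relations can be solved for some of the variables as noncommutative rational functions of the others. Klep, Vinnikov and Vol\v{c}i\v{c} showed that such an ideal contains every polynomial vanishing on its matrix zeros, provided the quotient is a Sylvester domain. Their proof rests on the theory of universal skew fields of fractions. This note gives a self-contained proof that needs none of that theory. A dimension count factors one block matrix, and Sylvester's law of nullity applied to the factorization gives the theorem. The other criteria of these authors follow from the same matrix. Their Nullstellens\"atze for spherical isometries and nc unitary groups are obtained directly by linear algebra.
\end{abstract}
\maketitle

\section{Introduction}

The model for the results of this note is the following description of the ideals that can be recovered from their zeros.

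\begin{thm}[Hilbert]
An ideal of $\C[\x]$ contains all polynomials that vanish on its zero set if and only if it is radical.
\end{thm}

Analogs for polynomials in matrix variables have been found by Amitsur \cite{Ami57} for a fixed matrix size, by Bergman \cite{HM} for left ideals, and by Salomon, Shalit and Shamovich \cite{SSS} for homogeneous ideals; see \cite{Vol} for a survey. We consider a two-sided ideal $\cI$ of the free algebra $\fr{\x}$ over an infinite field $\kk$, and its zeros in matrices of all sizes. It has the \emph{Nullstellensatz property} if it contains every polynomial vanishing at these zeros. Our aim is a simple proof of the main theorem of Klep, Vinnikov and Vol\v{c}i\v{c}, whose terms are recalled in Subsection \ref{ss:not}.

\begin{thm}[{\cite[Theorem 1.2]{KVV}}]\label{t:intro}
Every formally rationally resolvable ideal $\cI\subseteq\fr{\x}$ whose quotient $\fr{\x}/\cI$ is a Sylvester domain has the Nullstellensatz property.
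\end{thm}

This is proved as Theorem \ref{t:main}, with no restriction on the number of generators of $\cI$, the height of the resolvent, or the size of the matrices at which the resolvent is defined.

The proof in \cite{KVV}, which is the only one we know of, embeds the quotient in its universal skew field of fractions. It then extends an honest homomorphism to the free skew field, passes through a coproduct, and returns to matrices by Amitsur's theorem on rational identities \cite{Ami66}. It thus depends on the localization theory of Cohn \cite{Coh} and of Dicks and Sontag \cite{DS}. A recent related result of Fox on universal localizations \cite[Theorem 2.8]{Fox} also relies on Cohn's theory.

We use none of these results. To a polynomial $f$ vanishing on the zeros of $\cI$ we attach a square polynomial matrix
\[
T=\begin{pmatrix}M&0&Q\\ u&-f&0\\ 0&v&N\end{pmatrix},
\]
where $Q$ has entries in $\cI$, and $M,N$ are invertible at a zero of $\cI$. Counting dimensions at that zero shows that $T$ factors through a smaller size. Modulo $\cI$ the matrix is block triangular, and by the definition of a Sylvester domain it can only factor in this way if $f\in\cI$. The one structural fact we need about the free algebra is that submodules of free modules are free, and its short proof is included.

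Several ingredients are classical. The freeness lemma is due to Cohn and Lewin \cite{Coh,Lew}, and inequality \eqref{e:tri} is a basic property of Sylvester domains \cite{DS}. Writing rational functions as $uM^{-1}v$, and testing their vanishing on a bordered matrix, are standard devices of Cohn and Malcolmson \cite{Coh,Mal}. Completions at matrix points were studied in \cite{KVV2}. Proposition \ref{p:key} is a relative of the inertia theorem of Bergman and Cohn for power series; see \cite{CD} and \cite[Section 2.9]{Coh}. Our contribution is its counting proof at an arbitrary matrix point, and the observation that it yields Theorem \ref{t:intro} without any prior embedding of the quotient.

Section \ref{s:main} contains the entire proof. Section \ref{s:more} is a supplement. It recovers the remaining assertions of \cite[Theorem 2.5 and Proposition 2.6]{KVV}, and gives direct proofs of the concrete Nullstellens\"atze \cite[Corollaries 1.3 and 1.4]{KVV}. The size bounds and Positivstellens\"atze of \cite{KVV} are not discussed.

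\section{The Nullstellensatz for Sylvester quotients}\label{s:main}

After fixing terminology, we prove a factorization criterion in Proposition \ref{p:key} and deduce the main result, Theorem \ref{t:main}.

\subsection{Notation and terminology}\label{ss:not}

\subsubsection{Polynomials and zero sets}
Let $\kk$ be an infinite field, $\x=\{X_1,\dots,X_g\}$ and $R=\fr{\x}$. The {\bf zero set} $Z(\cI)$ of an ideal $\cI\subseteq R$ consists of the tuples $\ua\in M_n(\kk)^g$, $n\ge1$, at which all elements of $\cI$ vanish.

\subsubsection{Rational functions}
We work with the description by matrix evaluations given in \cite[Subsection 2.2]{KVV}. A {\bf rational expression} is built from polynomials by sums, products and inverses. Its {\bf domain}, always assumed nonempty, is the set of matrix tuples at which all these inverses exist. Two expressions are {\bf equivalent} if they agree wherever both are defined. The classes are the {\bf rational functions}, and they form the free skew field $\ff{\x}$. The {\bf height} of a function is the least depth of nested inverses needed to express it.

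Domains are closed under direct sums and are Zariski open in each size. So the domains of finitely many expressions have dense intersection in $M_n(\kk)^g$ whenever $n$ is sufficiently divisible. In particular they have a common point. Moreover, if one of the expressions vanishes on the intersection, then it vanishes at every point $\ua$ of its own domain, as one sees by passing to $\ua\oplus\cdots\oplus\ua$.

\subsubsection{Rationally resolvable ideals}
Split the variables into disjoint sets $\x'$ and $\x''$. Let $r=(r_j)$ be a tuple in $\ff{\x'}$ with one entry for each $X_j''\in\x''$, and let $h$ be the largest height of its entries. The {\bf graph} $\Gamma(r)$ is the set of all $(\ua,r(\ua))$ with $r$ defined at $\ua$. Let $F\subseteq\ff{\x'}$ be the ring of functions of height at most $h$. Let $R_r\subseteq\ff{\x}$ be the ring generated by $F$ and $\x''$, and $\cI_r$ the ideal of $R_r$ generated by all $X_j''-r_j$.

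\begin{defn}[{\cite[Definition 2.2]{KVV}}]
An ideal $\cI\subseteq R$ is {\bf formally rationally resolvable (frr)} with {\bf resolvent} $r$ if $\cI\cap\fr{\x'}=0$ and $R_r\cI R_r=\cI_r$.
\end{defn}

We always represent an element of $R_r$ as a polynomial expression in $\x''$ and in rational expressions in $\x'$ with at most $h$ nested inverses. Whether it is defined at a point then depends only on the $\x'$-coordinates. Hence finitely many such expressions are defined at a common point of $\Gamma(r)$.

\begin{lem}\label{l:graph}
A polynomial $f$ lies in $\cI_r$ if and only if it vanishes on $\Gamma(r)$.
\end{lem}

\begin{proof}
We have $f\equiv f(\x',r)$ modulo $\cI_r$. If $f$ vanishes on $\Gamma(r)$, then $f(\x',r)$ is the zero function, so $f\in\cI_r$. Conversely, let $f=\sum_i a_i(X''_{j_i}-r_{j_i})b_i$ with $a_i,b_i\in R_r$. Then $f(\ua,r(\ua))=0$ on the common domain of the finitely many expressions in $\x'$ involved, and therefore wherever $r$ is defined.
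\end{proof}

\subsubsection{Sylvester domains}
The {\bf inner rank} $\rho(D)$ of a matrix $D$ over a ring is the least $n\ge0$ such that $D=BC$ where $B$ has $n$ columns. Thus $\rho(D)=0$ means $D=0$. A square matrix is {\bf full} if its inner rank equals its size. A nonzero ring is a {\bf Sylvester domain} if it obeys Sylvester's law of nullity: whenever $BC=0$ and $B$ has $n$ columns, $\rho(B)+\rho(C)\le n$. Free ideal rings are examples \cite[Section 5.5]{Coh}. Over a Sylvester domain,
\begin{equation}\label{e:tri}
\rho\begin{pmatrix}D_1&0\\ *&D_2\end{pmatrix}\ge\rho(D_1)+\rho(D_2).
\end{equation}
Indeed, write the matrix as $\binom{B_1}{B_2}(C_1\ \ C_2)$, where the $B_i$ have $n$ columns. Then $B_1C_2=0$ and $D_i=B_iC_i$, so $n\ge\rho(B_1)+\rho(C_2)\ge\rho(D_1)+\rho(D_2)$.

\subsection{Completion at a matrix point}

\begin{lem}[Cohn, Lewin]\label{l:free}
Every submodule $\cK$ of the right (or left) $R$-module $R^s$ is free. If $\cK$ has finite codimension over $\kk$, then it has a finite basis.
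\end{lem}

\begin{proof}
By symmetry it suffices to treat right modules. A monomial is a product $\varepsilon_iw$ of a standard basis vector and a word. Order the monomials by the length of $w$, then lexicographically by $w$, then by $i$. This is a well-order preserved by right multiplication by words. Let $L$ be the set of leading monomials of nonzero elements of $\cK$. Call $\mu\in L$ minimal if none of its proper initial segments is in $L$, and for each such $\mu$ pick $z_\mu\in\cK$ with leading monomial $\mu$. Every element of $L$ is the leading monomial of exactly one product $z_\mu w$. So these products are a $\kk$-basis of $\cK$, that is, the $z_\mu$ are an $R$-basis.

The monomials outside $L$ are linearly independent modulo $\cK$. A minimal monomial is either some $\varepsilon_i$ or one of these times a letter, which gives the second claim.
\end{proof}

Fix $\pp\in M_m(\kk)^g$ and let $J=\{p\in R\colon p(\pp)=0\}$, so that $R/J$ is a subalgebra of $M_m(\kk)$. By Lemma \ref{l:free}, $J$ has a finite basis $e_1,\dots,e_t$ as a left module. Multiplying by $J^n$ gives
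\begin{equation}\label{e:powers}
J^{n+1}=J^ne_1\oplus\cdots\oplus J^ne_t\qquad(n\ge0).
\end{equation}
Thus $J/J^{n+1}\cong(R/J^n)^t$, and by induction each $R/J^n$ is finite-dimensional. Put
\[
\hR=\varprojlim R/J^n .
\]
Polynomials map to $\hR$, and we write $y\mapsto y(\pp)$ for the projection $\hR\to R/J$.

\begin{lem}\label{l:eval}
\hfill
\begin{enumerate}[\rm(a)]
\item A square matrix $M$ over $\hR$ is invertible if and only if $M(\pp)$ is invertible.
\item Rational expressions defined at $\pp$ can be evaluated at $\x$ in $\hR$, and equivalent ones have the same value.
\item Each such value equals $uM^{-1}v$ for a row $u$, a column $v$ and a square matrix $M$ over $R$, with $M(\pp)$ invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $M(\pp)$ is invertible, its inverse is a polynomial in $M(\pp)$, so $M$ is invertible over $R/J$. As $J/J^n$ is nilpotent, $M$ is invertible over each $R/J^n$. These inverses are unique, hence compatible. The converse is clear.

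(b) The required inverses exist by (a) and induction on the expression. Left multiplication by the variables on the finite-dimensional space $R/J^n$ is a matrix tuple. The expression is defined there, and acts as left multiplication by its value in $R/J^n$. So equivalent expressions have the same value in every $R/J^n$.

(c) A polynomial $p$ equals $p\cdot1^{-1}\cdot1$. If $a=uM^{-1}v$ and $b=u'N^{-1}v'$, then
\begin{gather*}
a+b=\begin{pmatrix}u&u'\end{pmatrix}\begin{pmatrix}M&0\\0&N\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},\qquad
ab=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}M&-vu'\\0&N\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix},\\
a^{-1}=\begin{pmatrix}0&1\end{pmatrix}\begin{pmatrix}M&v\\-u&0\end{pmatrix}^{-1}\begin{pmatrix}0\\1\end{pmatrix}.
\end{gather*}
In the last matrix the Schur complement of $M$ is $a$, so it is invertible whenever $a$ is.
\end{proof}

The next proposition is the heart of the proof.

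\begin{prop}\label{p:key}
Let $T$ be an $s\times s$ matrix over $R$. If $yT=0$ for a row $y$ over $\hR$ with $y(\pp)\ne0$, then $T$ is not full over $R$.
\end{prop}

\begin{proof}
The columns of $T$ lie in the right module
\[
\cK=\{z\in R^s\colon yz=0\text{ in }\hR\},
\]
which is free by Lemma \ref{l:free}. It suffices to show that $\rank\cK<s$, since then $T=BC$ where the columns of $B$ are a basis of $\cK$.

We claim that reduction modulo $J$ embeds $\cK/\cK J$ in $(R/J)^s$. Let $z\in\cK$ have all its entries in $J$, and write $z=\sum_iz_ie_i$ with $z_i\in R^s$. Given $n$, choose a polynomial row $y'$ with the same image as $y$ over $R/J^{n+1}$. Then
\[
\sum_i(y'z_i)e_i=y'z\in J^{n+1}.
\]
As the $e_i$ are a basis, \eqref{e:powers} gives $y'z_i\in J^n$. Thus $yz_i$ is zero in $R/J^n$ for every $n$. So $z_i\in\cK$ and $z\in\cK J$, as claimed.

The image of this embedding is annihilated by the nonzero row $y(\pp)$, so it is a proper subspace of $(R/J)^s$. Therefore
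\[
\rank\cK\cdot\dim_\kk R/J=\dim_\kk\cK/\cK J<s\cdot\dim_\kk R/J.\qedhere
\]
\end{proof}

\subsection{The Nullstellensatz}

\begin{thm}\label{t:main}
Let $\cI$ be frr with resolvent $r$, and let $R/\cI$ be a Sylvester domain. Then
\begin{equation}\label{e:null}
\cI=\{f\in R\colon f|_{\Gamma(r)}=0\}.
\end{equation}
In particular $\Gamma(r)\subseteq Z(\cI)$, and $\cI$ has the Nullstellensatz property.
\end{thm}

\begin{proof}
Since $\cI\subseteq\cI_r$, Lemma \ref{l:graph} gives $\Gamma(r)\subseteq Z(\cI)$. Now let $f$ vanish on $\Gamma(r)$. By the same lemma $f\in\cI_r=R_r\cI R_r$, say
\[
f=\sum_i a_iq_ib_i,\qquad q_i\in\cI,\quad a_i,b_i\in R_r.
\]
Choose $\pp\in\Gamma(r)$, of size $m$ say, at which all $a_i,b_i$ are defined. By Lemma \ref{l:eval} the identity holds in the completion $\hR$ at $\pp$, where $a_i=u_iM_i^{-1}v_i$ and $b_i=u_i'N_i^{-1}v_i'$. Concatenate the $u_i$ to a row $u$ and the $v_i'$ to a column $v$, and form the block diagonal matrices $M=\bigoplus M_i$, $N=\bigoplus N_i$ and $Q=\bigoplus v_iq_iu_i'$. Then
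\[
f=uM^{-1}QN^{-1}v\quad\text{in }\hR,
\]
the entries of $Q$ lie in $\cI$, and $M(\pp),N(\pp)$ are invertible. Hence $yT=0$ for
\begin{equation}\label{e:T}
y=\begin{pmatrix}-uM^{-1}&1&uM^{-1}QN^{-1}\end{pmatrix},\qquad
T=\begin{pmatrix}M&0&Q\\ u&-f&0\\ 0&v&N\end{pmatrix}.
\end{equation}
Let $k$ and $\ell$ be the sizes of $M$ and $N$. By Proposition \ref{p:key}, $T$ has inner rank at most $k+\ell$ over $R$.

Now take inner ranks over $R/\cI$. Evaluation at $\pp\in Z(\cI)$ is defined on this ring, so $km=\rank M(\pp)\le m\rho(M)$. Thus $\rho(M)=k$, and likewise $\rho(N)=\ell$. Since $Q$ becomes zero, two applications of \eqref{e:tri} give
\[
k+\ell\ge\rho(T)\ge k+\rho(f)+\ell .
\]
So $\rho(f)=0$, that is, $f\in\cI$.
\end{proof}

\begin{exa}
The ideal $\cI=(1-XY)$ is frr with resolvent $X^{-1}$, and $f=1-YX=X^{-1}(1-XY)X$ vanishes on its zeros. The factorization found in the proof is
\[
\begin{pmatrix}X&0&1-XY\\1&-f&0\\0&X&1\end{pmatrix}
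=\begin{pmatrix}X&1-XY\\1&0\\0&1\end{pmatrix}
\begin{pmatrix}1&-f&0\\0&X&1\end{pmatrix}.
\]
Here $f\notin\cI$, as the unilateral shift shows. Only the last step of the proof fails: the relation $Xf=0$ in the quotient violates the law of nullity.
\end{exa}

\section{Further criteria and examples}\label{s:more}

We now derive the other criteria of \cite{KVV} from the matrix \eqref{e:T}, and then turn to the principal examples of that paper.

\subsection{Embedding criteria}

The {\bf coproduct} of $R/\cI$ and $F$ over $\fr{\x'}$ is their pushout as rings. It is {\bf faithful} if both rings map into it injectively.

\begin{thm}\label{t:other}
Let $\cI$ be frr with resolvent $r$ of height $h$. Then \eqref{e:null} also holds if
\begin{enumerate}[\rm(a)]
\item $h\le1$ and $R/\cI$ is a subring of a skew field; or
\item the above coproduct is faithful.
\end{enumerate}
\end{thm}

\begin{proof}
The first paragraph of the proof of Theorem \ref{t:main} makes no assumption on $R/\cI$. So $\Gamma(r)\subseteq Z(\cI)$, and for $f$ vanishing on $\Gamma(r)$ we have $T=BC$ over $R$, where $B$ has $k+\ell$ columns.

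(a) The expressions $a_i,b_i$ only invert nonzero polynomials $p\in\fr{\x'}$, and we may represent $p^{-1}$ as $1\cdot p^{-1}\cdot1$. The sum and product formulas then make $M$ and $N$ triangular, with nonzero diagonal entries from $\fr{\x'}$. These entries are not in $\cI$. If $f\notin\cI$, then $T$ is invertible over the skew field, which contradicts $T=BC$.

(b) The $a_i,b_i$ only invert expressions in $\x'$, and for these the formulas of Lemma \ref{l:eval}(c) are valid in $F$. So $M$ and $N$ are block triangular, with diagonal blocks over $\fr{\x'}$ that are invertible over $F$. Hence $M$, $N$ and $T_0=\left(\begin{smallmatrix}M&Q\\0&N\end{smallmatrix}\right)$ are invertible over the free product $S=F*_\kk\fr{\x''}$. This ring is graded by the degree in $\x''$, with $F$ in degree zero.

Let $b$ be row $k+1$ of $B$ and $c$ column $k+1$ of $C$. Deleting them leaves square matrices with $B_0C_0=T_0$, so $E=I-C_0T_0^{-1}B_0$ is idempotent. One-sided inverses of square matrices over $F$ are two-sided, as evaluation on matrices shows. Thus $E$ has no component of degree zero, and $E=E^2$ forces $E=0$. Consequently
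\[
0=bEc=-f+uM^{-1}QN^{-1}v\quad\text{in }S.
\]
The natural map from $S$ to the coproduct kills $Q$, hence also $f$. By faithfulness, $f\in\cI$.
\end{proof}

\begin{rem}
In the language of \cite{KVV}, equality \eqref{e:null} says exactly that $\cI$ is geometrically rationally resolvable and has the Nullstellensatz property. It also says that $f\mapsto f(\x',r)$ embeds $R/\cI$ in $\ff{\x'}$. As $F$ lies in the same skew field, the coproduct is then faithful. So Theorems \ref{t:main} and \ref{t:other} contain all of \cite[Theorem 2.5 and Proposition 2.6]{KVV}.
\end{rem}

\subsection{Examples}

Let $X^{(1)},Y^{(1)},\dots,X^{(n)},Y^{(n)}$ be square matrices of distinct variables, with $X^{(i)},Y^{(i)}$ of size $g_i$. Let $\cU'$ be the ideal generated by the entries of all $X^{(i)}Y^{(i)}-I$ and $Y^{(i)}X^{(i)}-I$. For $g\ge2$ let
\[
\cS'=(1-X_1Y_1-\cdots-X_gY_g).
\]
In each case $R$ denotes the free algebra on the variables that occur.

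In \cite{KVV} these ideals are handled through Bergman's construction of free ideal rings. It is enough to truncate the regular representation, in the manner of \cite{HM,HMP}. For $\cU'$ this is essentially the argument of Fox \cite[Theorem 2.5]{Fox}.

\begin{prop}\label{p:exa}
The ideals $\cU'$ and $\cS'$ have the Nullstellensatz property.
\end{prop}

\begin{proof}
Let $\cI$ be one of them, $f\notin\cI$ and $d\ge\max(1,\deg f)$. Let $W\subseteq V\subseteq R/\cI$ be the images of the polynomials of degree at most $d-1$ and $d$. We construct a zero of $\cI$ on a finite-dimensional space $H\supseteq V$ such that each variable acts on $W$ by left multiplication. The value of $f$ at this zero sends $1+\cI$ to $f+\cI\ne0$.

For $\cU'$ take $H=V$ and treat each pair $X,Y$, of size $g$ say, separately. They act as mutually inverse maps on $(R/\cI)^g$. Both $E=W^g+YW^g$ and $XE=XW^g+W^g$ lie in $V^g$, so $X|_E$ extends to an automorphism $A$ of $V^g$. On $W^g$ the maps $A$ and $A^{-1}$ agree with $X$ and $Y$. Their blocks form the required zero.

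For $\cS'$, the row $X=(X_j)$ and the column $Y=(Y_j)$ act as maps $(R/\cI)^g\to R/\cI$ and $R/\cI\to(R/\cI)^g$ with $XY=1$. Put $E=W^g+YW\subseteq V^g$, so that $XE\subseteq V$. Take $H\supseteq V$ with $\dim H\ge\dim E$. As $g\ge2$, the codimension of $E$ in $H^g$ is at least $\dim H$. So $X|_E$ extends to a surjection $A\colon H^g\to H$. Since $AYw=w$ for $w\in W$, the map $Y|_W$ extends to a right inverse $B$ of $A$. The blocks of $A$ and $B$ form the required zero.
\end{proof}

\subsection{$*$-Nullstellens\"atze}

Let $\kk=\C$. Call a zero $(\ua,\ub)$ of $\cU'$ a {\bf $*$-zero} if $B^{(i)}=(A^{(i)})^*$ for all $i$, and a zero of $\cS'$ a $*$-zero if $B_j=A_j^*$ for all $j$. These are the tuples of block unitaries and the spherical isometries, respectively.

\begin{cor}
Let $\cI$ be $\cU'$ or $\cS'$. A polynomial $f$ that vanishes at all $*$-zeros of $\cI$ lies in $\cI$.
\end{cor}

\begin{proof}
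A zero of $\cU'$ consists of the blocks of invertible matrices $G_i$ and their inverses. A zero $(A,B)$ of $\cS'$ consists of the first block row of an invertible matrix $G$ and the first block column of $G^{-1}$: take $G^{-1}=(B\ \ K)$, where the columns of $K$ are a basis of $\ker A$. In both cases unitary matrices give $*$-zeros.

Write each invertible matrix as $\exp(\sqrt{-1}\,H)$ for a complex matrix $H$. For a fixed size, the value of $f$ is an entire function of the matrices $H$. It vanishes when they are all Hermitian, hence identically. So $f$ vanishes on $Z(\cI)$, and Proposition \ref{p:exa} applies.
\end{proof}

\end{document}
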